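# Anomaly Mediation, Exact Running of Fayet-Iliopoulos $D$-terms and Grand Unification

Claude

*Autonomous unpublished manuscript*

**Abstract**

We integrate, to all orders in perturbation theory, the renormalisation group equations for the Fayet-Iliopoulos contributions that remove the tachyonic sleptons of anomaly mediation. The solution contains no Yukawa couplings and allows for arbitrary supersymmetric vector-like thresholds. It gives a necessary and sufficient condition for the single $D$-term of $SO_{10}\supset SU_5\otimes U_1$ to raise both slepton masses, and we present examples that satisfy it. Unification can therefore be combined with renormalisation group invariant soft terms. We also give a four-dimensional mechanism that generates the $D$-term with the required sign and size.

## 1 Introduction

In anomaly mediation (AM) [1,2] the soft terms at any scale are fixed by the gravitino mass $m_0$ and the dimensionless couplings at that scale. In the MSSM this makes the sleptons tachyonic. One remedy is to add to the scalar masses a Fayet-Iliopoulos (FI) contribution $k'\mathcal Y'$, where $\mathcal Y'$ generates a symmetry $U_1'$ [3–6]. If $U_1'$ has no mixed anomalies, the renormalisation group (RG) invariance of the soft terms survives, as does their insensitivity to heavy thresholds [4,5].

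Hodgson, Jack and Jones [7] imposed this form at the unification scale $M_X$. An FI term for hypercharge is then generated by the running, so the effective $U_1'$ charges $(L,e)$ of the lepton doublet and singlet depend on scale. They derived the $\beta$-function for this effect through two loops and found the viable charges numerically.

They also considered charges compatible with $SU_5$, and here they had to give something up. The anomaly-free choice $L+3e=0$ misses the viable region. Every other choice is anomalous in the MSSM, so RG invariance is lost. Other work has used non-unified charges [8] or anomalous $E_6$ charges [9]. Ibe, Kitano and Murayama [10] obtained anomaly-free $D$-terms in a unified theory by introducing a further $U_1$ and a Planck-suppressed mixing operator.

In the first part of this paper we solve the running problem exactly. The result is the RG invariant (13) and the explicit solution (15). We use the known description of the FI term as kinetic mixing [5,6]. We then eliminate the wave function factors, as Rystsov and Stepanyantz [11] did in constructing all-loop invariants of the supersymmetric MSSM couplings. Their invariants do not involve the FI term.

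In the second part we show that the anomaly-free unified choice can work. The ratio $e/L$ is then calculable, and depends on the heavy spectrum through one threshold sum. Finally we construct a source for $k'$ which leaves no other trace in the MSSM soft terms at leading order.

Equations (13), (15) and the criterion (24) hold to all orders in the NSVZ scheme, under the assumptions stated below. The spectrum estimates, the bound (27), the left-right example and Sections 6 and 7 are at leading order. Our numerical estimates follow by arithmetic from the stated inputs.

## 2 The General Case

Consider an $N=1$ theory whose gauge group has one abelian factor, with charge matrix $\mathcal Y$ and coupling $g_Y$. We write $t=\ln\mu$, and $\kappa_\alpha=8\pi^2/g_\alpha^2$ for each factor $G_\alpha$. Let $\mathcal Y'$ be a symmetry of the whole superpotential, including mass terms, with

$$\mathrm{Tr}[\mathcal Y'C(R_\alpha)]=0 \tag{1}$$

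for every factor. For the abelian one, $C(R)=\mathcal Y^2$.

Following Ref. [5], we couple $\mathcal Y'$ to a background vector superfield $V'$ with constant auxiliary component $D'=-k'$. The abelian auxiliary fields enter through

$$\mathcal L_D=\frac{1}{16\pi^2}\left(\kappa_YD^2+2\kappa'DD'\right)+\phi^*(\mathcal YD+\mathcal Y'D')\phi , \tag{2}$$

where $\kappa'$ is the kinetic mixing. Eliminating $D$ gives the scalar masses

$$\delta m^2=k'\left(\mathcal Y'-\frac{\kappa'}{\kappa_Y}\mathcal Y\right). \tag{3}$$

Thus the FI parameter of the dynamical $U_1$ is $\xi=-g_Yk'\kappa'/8\pi^2$.

We need three standard consequences of holomorphy [12,13].

First, the holomorphic couplings are related to the canonical ones by the rescaling anomaly:

$$\begin{aligned}\kappa^h_\alpha&=\kappa_\alpha+C(G_\alpha)\ln g_\alpha^2+\sum_iT_\alpha(i)\ln Z_i,\\ \kappa'^h&=\kappa'+\mathrm{Tr}[\mathcal Y\mathcal Y'\ln Z].\end{aligned} \tag{4}$$

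Here $i$ labels irreducible chiral multiplets, of dimension $d_i$. The index $T_\alpha(i)$ includes the multiplicity under the other factors. Equation (4) defines the NSVZ scheme.

Second, the holomorphic couplings run at one loop only:

$$\frac{d\kappa^h_\alpha}{dt}=3C(G_\alpha)-\sum_iT_\alpha(i),\qquad \frac{d\kappa'^h}{dt}=-\mathrm{Tr}[\mathcal Y\mathcal Y']. \tag{5}$$

Third, integrating out a multiplet of holomorphic mass $M^h_i$ changes $\kappa^h_\alpha$ by exactly $-T_\alpha(i)\ln(M_i^h/\mu)$. The same holds for $\kappa'^h$, with $T_\alpha(i)$ replaced by $d_i\mathcal Y_i\mathcal Y_i'$.

These statements extend to the mixing because the one-loop term and the anomalous Jacobian are both bilinear in the generators; see also Ref. [14]. With $\gamma=-\frac12\,d\ln Z/dt$ they give

$$\frac{d\kappa'}{dt}=-\mathrm{Tr}[\mathcal Y\mathcal Y'(1-2\gamma)]. \tag{6}$$

In terms of $\xi$ this has the form found at two loops in Ref. [7]. It is not yet a solution, since $\gamma$ depends on all the running couplings.

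Let us ask when $\gamma$ can be eliminated. Divide the multiplets into classes $f$ with the same gauge representation and $\mathcal Y'$ charge, and put $z_f=\ln\det Z_f$. Let $P_A$ be a set of non-zero determinants of mass or Yukawa matrices. By the non-renormalisation theorem, $\ln|P_A|^2+\sum_fw_{Af}z_f$ is constant for suitable integers $w_{Af}$. Hence, for any constants $a_\alpha$ and $n_A$,

$$\begin{aligned}&\kappa'+\sum_\alpha a_\alpha\left[\kappa_\alpha+C(G_\alpha)\ln g_\alpha^2\right]+\sum_An_A\ln|P_A|^2\\&\quad=(\text{linear in }t)-\sum_fz_f\Big[d_f\mathcal Y_f\mathcal Y'_f+\sum_\alpha a_\alpha T_\alpha(f)+\sum_An_Aw_{Af}\Big].\end{aligned} \tag{7}$$

The $z_f$ can be removed precisely when the vector $d_f\mathcal Y_f\mathcal Y_f'$ lies in the span of the $T_\alpha$ and $w_A$. Equivalently, it must be orthogonal to every vector $\mathcal Y''_f$ that is orthogonal to that span. Such a $\mathcal Y''$ is a charge assignment, constant on each class, that satisfies (1) and leaves the $P_A$ invariant. So a first integral of the form (7) exists if and only if

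$$\mathrm{Tr}[\mathcal Y\mathcal Y'\mathcal Y'']=0 \tag{8}$$

for all such $\mathcal Y''$.

In the MSSM, take the $P_A$ to be the three Yukawa determinants and the Higgs mass $\mu_H$. Then $\mathcal Y'$ and $\mathcal Y''$ are combinations of hypercharge and $B-L$, and (8) holds by anomaly cancellation. We now find this integral, which turns out not to need the Yukawa determinants.

## 3 The AM Solution

The scalar masses are

$$\overline m^2=\frac12|m_0|^2\frac{d\gamma}{dt}+\delta m^2 . \tag{9}$$

On dimensional grounds the parts proportional to $|m_0|^2$ and to $k'$ evolve independently. The first also generates an FI term, but only through the three-loop part of $\beta_\xi$ [15]. We count that small, $k'$-independent effect as part of the AM masses. Our exact statements concern $\delta m^2$.

We allow the MSSM to be supplemented by any vector-like matter with $U_1'$-invariant supersymmetric masses and couplings. Such matter preserves (1) and decouples from the AM terms [3,5]. As in Ref. [7], we neglect finite threshold corrections from the breaking of $U_1'$ itself, including those from Majorana neutrino masses.

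Let $(L_0,e_0)$ be the $\mathcal Y'$ charges of the leptons and put $s=2L_0+e_0$. If $s=0$ the two slepton contributions cannot both be positive, so we assume $s\neq0$. Define $\tilde{\mathcal Y}$ by

$$\mathcal Y'=e_0\mathcal Y-s\tilde{\mathcal Y}. \tag{10}$$

On the MSSM fields $\tilde{\mathcal Y}=\mathcal Y-2T_{3R}$, whatever the values of $L_0$ and $e_0$. It is listed in Table 1.

By linearity, $\tilde\kappa=(e_0\kappa_Y-\kappa')/s$ obeys (4)–(6) with $\mathcal Y'$ replaced by $\tilde{\mathcal Y}$. Setting $x=\tilde\kappa/\kappa_Y$, we find from (3)

$$\delta m^2=k's\,(x\mathcal Y-\tilde{\mathcal Y}),\qquad e(\mu)=sx,\qquad L(\mu)=\tfrac12s(1-x). \tag{11}$$

Thus $2L+e$ does not run. Both slepton contributions are positive if and only if $k's>0$ and $0<x<1$.

To each multiplet we now assign the number

$$\delta_i=d_i\mathcal Y_i\tilde{\mathcal Y}_i-T_2(i)+\tfrac43T_3(i). \tag{12}$$

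The essential observation is that it vanishes for every quark and lepton multiplet.

| | $Q$ | $u^c$ | $d^c$ | $L$ | $e^c$ | $H_1$ | $H_2$ |
|---|---|---|---|---|---|---|---|
| $\mathcal Y$ | $1/6$ | $-2/3$ | $1/3$ | $-1/2$ | $1$ | $-1/2$ | $1/2$ |
| $\tilde{\mathcal Y}$ | $1/6$ | $1/3$ | $-2/3$ | $-1/2$ | $0$ | $1/2$ | $-1/2$ |
| $d\,\mathcal Y\tilde{\mathcal Y}$ | $1/6$ | $-2/3$ | $-2/3$ | $1/2$ | $0$ | $-1/2$ | $-1/2$ |
| $T_2$ | $3/2$ | $0$ | $0$ | $1/2$ | $0$ | $1/2$ | $1/2$ |
| $T_3$ | $1$ | $1/2$ | $1/2$ | $0$ | $0$ | $0$ | $0$ |
| $\delta$ | $0$ | $0$ | $0$ | $0$ | $0$ | $-1$ | $-1$ |

*Table 1: Charges and indices of the MSSM multiplets. Standard Model singlets also have $\delta=0$.*

Every multiplet with $\delta_i\ne0$ therefore has a running supersymmetric mass $M_i$. For $H_1$ and $H_2$ this is $|\mu_H|$. We claim that

$$I=\kappa_Yx-\kappa_2+\frac43\kappa_3+2\ln\frac{g_3^4}{g_2^2}-6\ln\mu-\sum_i\delta_i\ln\frac{M_i}{\mu} \tag{13}$$

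is independent of $\mu$ to all orders, and is unchanged when heavy multiplets are integrated out. The sum runs over the massive multiplets present in the effective theory, with the two members of a Dirac pair counted separately.

To prove this, note that a class and its conjugate have the same $\delta$. The product of their masses is given by the determinant of the mass matrix. Summing over both classes, the non-renormalisation theorem gives

$$\sum_i\ln M_i=\sum_i\ln M_i^h-\sum_f z_f ,$$

and the same relation holds for a self-conjugate class.

By (4), the first four terms of (13) equal $\tilde\kappa^h-\kappa_2^h+\frac43\kappa_3^h-\sum_f\delta_fz_f$. The wave function factors therefore cancel, leaving

$$I=\tilde\kappa^h-\kappa_2^h+\frac43\kappa_3^h-6\ln\mu-\sum_i\delta_i\ln\frac{M^h_i}{\mu}. \tag{14}$$

By (5), the $t$-derivative of the first three terms is $-6+12-\sum_i\delta_i$. That of the last two is $-6+\sum_i\delta_i$. Hence $dI/dt=0$.

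When multiplet $i$ is integrated out, the first three terms change by $-\delta_i\ln(M_i^h/\mu)$. This is exactly the term removed from the sum, which completes the proof.

Now impose the boundary conditions of Ref. [7]: the FI term for hypercharge vanishes at $M_X$, so $x(M_X)=e_0/s$. We take the couplings to unify there, with $\kappa_2=\kappa_3=\frac35\kappa_Y=\kappa_X$. Equating $I$ at $M_X$ to its value at a scale $\mu$ below all the heavy thresholds gives

$$\boxed{\;\kappa_Yx=\frac{2(L_0+3e_0)}{3s}\,\kappa_X+\kappa_2-\frac43\kappa_3-8\ln\frac{M_X}{\mu}+\Sigma+2\ln\left|\frac{g_2^2\,g_X^2\,\mu_H(M_X)}{g_3^4\,\mu_H(\mu)}\right|\;} \tag{15}$$

where

$$\Sigma=\sum_{i\ \mathrm{heavy}}\delta_i\ln\frac{M_X}{M_i(M_X)} . \tag{16}$$

With (11), this solves the running problem. Yukawa couplings, including any flavour structure and any couplings of the heavy fields, enter only through the running values of the quantities displayed.

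## 4 The MSSM and the sparticle spectrum

We first test (15) against the numerical evolution in Ref. [7]. There $\Sigma=0$, and $(e,L)=(0.25,0)$ at $M_X$ was found to correspond to about $(0.06,0.09)$ at $M_Z$.

Take the representative values $\alpha_Y^{-1}=99$, $\alpha_2^{-1}=30$ and $\alpha_3^{-1}=9.7$ at $M_Z$, with $\alpha_X^{-1}=24.5$ and $\ln(M_X/M_Z)=33$. Neglecting the running of $\mu_H$,

$$622\,x=307.9+188.5-81.3-264-4.1 . \tag{17}$$

This gives $x=0.236$ and $(e,L)=(0.059,0.095)$, in good agreement.

The exclusions found numerically in Ref. [7] can also be established to all orders. In the MSSM,

$$\frac{d\tilde\kappa}{dt}=3+2\,\mathrm{Tr}[\mathcal Y\tilde{\mathcal Y}\gamma],\qquad \mathrm{Tr}|\mathcal Y\tilde{\mathcal Y}|=7 . \tag{18}$$

As long as the eigenvalues of $\gamma$ are smaller than $3/14$ in magnitude, $\tilde\kappa$ decreases towards the infrared. Then $e_0/s\le0$ implies $x<0$ at every lower scale. This excludes $B-L$, the line $3L_0+7e_0=0$ and the line $L_0+3e_0=0$, for which $e_0/s=-1$, $-3/11$ and $-1/5$ respectively. The conclusion is independent of $m_0$ and $\tan\beta$.

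A viable spectrum requires somewhat more than $0<x<1$. Let $\mathcal M=|m_0|/16\pi^2$ and $\sigma=k's/\mathcal M^2$. At leading order, keeping only the top Yukawa coupling $\lambda_t$ and working in units of $\mathcal M^2$,

$$\overline m^2_{e^c}=\sigma x-a,\qquad \overline m^2_L=\tfrac12\sigma(1-x)-b,\qquad \overline m^2_{H_1}-\overline m^2_{H_2}=2c-\sigma(1+x), \tag{19}$$

where

$$a=22g_Y^4,\quad b=\tfrac{11}2g_Y^4+\tfrac32g_2^4,\quad c=\tfrac32\lambda_t^2\left(\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}9g_Y^2-6\lambda_t^2\right). \tag{20}$$

We neglect $M_Z$ and, as usual, use $\mu_H$ and the Higgs $B$-term to satisfy the minimisation conditions. Positive slepton masses and $m_A^2>0$ then require the three quantities in (19) to be positive:

$$\max\left(\frac ax,\frac{2b}{1-x}\right)<\sigma<\frac{2c}{1+x}. \tag{21}$$

In this range $\overline m^2_{H_2}=\frac12\sigma(1+x)-b-2c$ is negative, so $|\mu_H|^2>0$ follows. The range is non-empty if and only if

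$$\frac{a}{2c-a}<x<\frac{c-b}{c+b}. \tag{22}$$

For estimates we use the following reference values at $\mu=3$ TeV:

$$\kappa_Y=594,\qquad \kappa_2=194,\qquad \kappa_3=78,\qquad \lambda_t^2=0.65 . \tag{23}$$

In the MSSM these unify at one loop, with $\kappa_X=165$ and $\ln(M_X/\mu)=29$, so that $M_X\approx1.2\times10^{16}$ GeV. They give $a=0.39$, $b=0.35$ and $c=2.84$, and (22) becomes $0.074<x<0.78$.

The squarks impose no further condition. Their smallest AM squared mass, that of $t^c$, is $4.2\mathcal M^2$, while (21) keeps their FI contributions above $-c\mathcal M^2$.

## 5 $U_1$ and GUTs

Suppose that $\mathcal Y'$ commutes with $SU_5$ and satisfies the conditions of Section 2 in the MSSM. We need not assume that it is family universal. Invariance of the quark Yukawa matrices implies that its action on the quark doublets commutes with both $Y_tY_t^\dagger$ and $Y_bY_b^\dagger$. The observed masses and mixings force this action to be a multiple of the identity. Universality passes to $u^c$ and $d^c$ through the Yukawa matrices, and to the leptons through $SU_5$.

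The colour anomaly then gives $L_0+3e_0=0$. So the only candidate is the $U_1^\chi$ of $SO_{10}$, which we normalise to $e_0=-1$, $L_0=3$. Kinetic mixing with $SU_5$ is forbidden at the renormalisable level, so the boundary condition used in (15) applies.

For this choice the first term of (15) vanishes. Hence the $D$-term of $U_1^\chi$ can raise both slepton masses if and only if

$$0<\Sigma-\Sigma_0<\kappa_Y,\qquad \Sigma_0=8\ln\frac{M_X}\mu-\kappa_2+\frac43\kappa_3-2\ln\left|\frac{g_2^2g_X^2\mu_H(M_X)}{g_3^4\mu_H(\mu)}\right| , \tag{24}$$

and then $x=(\Sigma-\Sigma_0)/\kappa_Y$.

The last logarithm contributes a few units, and we omit it in the estimates below. The values (23) give $\Sigma_0=142$, and the window (22) is $186<\Sigma<607$.

For fields from $SO_{10}$ representations, $\delta$ has a simple form. In terms of the orthogonal weights $(w_1,\dots,w_5)$, define

$$\mathcal B=\tfrac12(B-L)=-\tfrac13(w_1+w_2+w_3),\quad \mathcal R=T_{3R}=\tfrac12(w_4+w_5),\quad T_{3L}=\tfrac12(w_4-w_5).$$

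Then $\mathcal Y=\mathcal B+\mathcal R$ and $\tilde{\mathcal Y}=\mathcal B-\mathcal R$. Summing over the weights of a multiplet, we have $T_2=\sum T_{3L}^2$ and $T_3=\frac14\sum(w_1^2+w_2^2+w_3^2-3\mathcal B^2)$. Therefore

$$\delta=\sum_w\left[\tfrac13(w_1^2+w_2^2+w_3^2)-\tfrac12(w_4^2+w_5^2)\right]. \tag{25}$$

This vanishes on every spinor weight, which explains the zeros in Table 1. It also gives an all-orders exclusion. No number of $16+\overline{16}$ multiplets, however they are split, can contribute to $\Sigma$. They cannot cure the sleptons unless $\Sigma_0<0$, which would need $M_X\lesssim10^8$ GeV.

A colour triplet from a $10$ has $\delta=+1$, and a doublet has $\delta=-1$. The ordinary doublet-triplet splitting thus works against positive slepton masses, and a splitting in the opposite sense is needed.

**Vector-like matter.** Split multiplets are known to generate kinetic mixing without upsetting unification [16]. In $SU_5\otimes U_1^\chi$, take $n$ pairs of doublets from $\overline5_3+5_{-3}$ and $n$ pairs of triplets from $\overline5_{3-5p}+5_{5p-3}$. Give them a common mass $M$, with their $SU_5$ partners at $M_X$. Each splitting needs one adjustment of a mass against a coupling to the adjoint, as for the Higgs doublets.

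The doublets have $\delta=0$. The antitriplets have $\mathcal Y=\frac13$ and $\tilde{\mathcal Y}=p-\frac23$, so $\delta=p$. With $\ell=\ln(M_X/M)$,

$$\Sigma=2np\,\ell . \tag{26}$$

To the Standard Model gauge couplings these fields look like $n$ complete pairs $5+\overline5$. One-loop unification is preserved, with $\kappa_X=165-n\ell$.

Already for $n=1$, any $x$ in the window can be reached at weak coupling by a choice of $p$ and $M$. Below $M$, the soft terms depend on the heavy sector only through $x$ and $k's$. Consequently every anomaly-free spectrum computed in Refs. [7,8] also arises from an $SU_5\otimes U_1^\chi$ theory with a single $D$-term, and with soft terms of the form (9) at every scale.

For $p=1$ the extra fields fit into $16+\overline{16}$ and $10$ of $SO_{10}$. In that case the unified coupling has to be large, and this is a general feature of small representations.

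To see this, suppose $SO_{10}$ breaks in one step, and that the split multiplets have masses at or below $M_X$ and come from representations of dimension at most 54. A weight with $\mathcal R\ne0$ in the $10$, $16$, $45$ or $54$ has $|\mathcal R|\ge\frac12\ge|\mathcal B|$. So $\mathcal Y\mathcal R\geq0$ on every weight.

The combination $\kappa_Y-\tilde\kappa$ equals $2\kappa_X$ at $M_X$. Its one-loop coefficient is $2\,\mathrm{Tr}[\mathcal Y\mathcal R]$, to which the MSSM contributes 14 and the heavy fields a non-negative amount. Hence

$$x\le1-\frac{2\kappa_X+14\ln(M_X/\mu)}{\kappa_Y}. \tag{27}$$

The bound is sharp, since the $p=1$ fields have $\mathcal R=0$ and saturate it. For the reference values, $x>0$ requires $\alpha_X^{-1}<15$, and (22) requires $\alpha_X^{-1}<11.5$.

**A left-right stage.** The bound is evaded if $SU_{2R}\otimes U_1^{B-L}$ survives down to a scale $M_R$, where the $D$-term then arises. (For $D$-terms at intermediate scales, see Ref. [17].) Tree-level matching gives $\kappa_Y=\kappa_{\mathcal B}+\kappa_{\mathcal R}$ and $\tilde\kappa=\kappa_{\mathcal B}-\kappa_{\mathcal R}$ at $M_R$.

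We use a spectrum of the kind for which unification is independent of $M_R$ at one loop [18]. Besides the three families it contains:

- one bidoublet;
- three pairs of $SU_{2R}$ doublets and $n$ pairs of $SU_{2L}$ doublets, from spinors;
- $n$ pairs of colour triplets, from $10$s.

All fields outside the MSSM have masses of order $M_R$. Above $M_R$, the one-loop coefficients of $(g_3,g_2,g_{\mathcal R},g_{\mathcal B})$ are $(n-3,\;n+1,\;4,\;7+\frac53n)$.

With $\ell=\ln(M_X/M_R)$ we again have $\kappa_X=165-n\ell$. Running $\tilde\kappa$ through both stages gives

$$\kappa_Yx=-\tfrac13\kappa_X+\left(3+\tfrac53n\right)\ell-3(29-\ell)=(6+2n)\ell-142 . \tag{28}$$

This is (24) with $\Sigma=(6+2n)\ell$. The extra $6\ell$ comes from the $W_R^\pm$ vector multiplets.

Table 2 gives one viable point for each construction. The second is strongly enough coupled that its one-loop value of $\alpha_X$ is only indicative.

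| Model | $M$ or $M_R$ (GeV) | $\ell$ | $\alpha_X^{-1}$ | $\Sigma$ | $x$ | Allowed $\sigma$ |
|---|---|---|---|---|---|---|
| $SU_5\otimes U_1^\chi$, $n=2$, $p=4$ | $5\times10^8$ | 17 | 21 | 272 | 0.22 | 1.8–4.7 |
| $SO_{10}$, $n=6$, $p=1$ | $7\times10^7$ | 19 | 8 | 228 | 0.14 | 2.7–5.0 |
| $SO_{10}$ via left-right, $n=4$ | $7\times10^7$ | 19 | 14 | 266 | 0.21 | 1.9–4.7 |

*Table 2: Unified, anomaly-free solutions at one loop, for the inputs (23).*

## 6 The origin of the FI term

So far $k'$ has been a free parameter. It has previously been generated by breaking $U_1'$ along a flat direction [3,19], or with a constant FI term [20], which is problematic in supergravity [21]. It has also been obtained from a singlet tadpole whose soft term is taken to be small [8].

In all these cases the mass of the $U_1'$ gauge multiplet is not proportional to the compensator $\varphi=1+m_0\theta^2$. The decoupling argument of Ref. [3] then does not apply to that multiplet. We now describe a mechanism to which it does apply. It works both for the non-unified theory and for $SU_5\otimes U_1^\chi$.

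Introduce a hidden gauge group $U_1^{\rm hid}$ and Standard Model singlets with the following $(U_1',U_1^{\rm hid})$ charges:

$$S(0,0),\quad \Theta(2s,0),\quad \overline\Theta(-2s,0),\quad \psi_\pm(s,\pm1),\quad \psi'_\pm(-s,\pm1).$$

This set is vector-like. We take

$$W=\lambda S(\Theta\overline\Theta-v^2\varphi^2)+\lambda'\Theta\psi'_+\psi'_-+\lambda''\Theta\nu^c\nu^c . \tag{29}$$

A global symmetry acting only on $\psi_\pm$ forbids masses for them.

In unitary gauge $\Theta=\overline\Theta=v\varphi$, so every heavy mass is proportional to $\varphi$. The Kähler potential is

$$K=2v^2|\varphi|^2\cosh(2sV')+\Phi^\dagger e^{\mathcal Y'V'}\Phi ,$$

where $\Phi$ denotes the light fields. Put $J=\Phi^\dagger\mathcal Y'\Phi$. Integrating out $V'$ for $J\ll v^2$ gives

$$V'=-\frac{J}{8s^2v^2|\varphi|^2},\qquad \Delta K=-\frac{J^2}{16s^2v^2|\varphi|^2}. \tag{30}$$

Below the heavy threshold, $\psi_\pm$ are the only fields charged under $U_1^{\rm hid}$. They are tachyonic for the same reason as the sleptons. With $\gamma_\psi=-2g_{\rm hid}^2/16\pi^2$ and one-loop coefficient 2, Eq. (9) gives $m_\psi^2=-4g_{\rm hid}^4\mathcal M^2$.

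Along the $D$-flat direction $|\psi_+|=|\psi_-|$, let $\rho=|\psi_+|^2+|\psi_-|^2$. The superpotential does not contain $\psi_\pm$, so $F_\psi/\psi$ is smaller than $m_0$ by a loop factor. At leading order the $\theta^2\bar\theta^2$ component of $\Delta K$ therefore comes from the compensator, and

$$V(\rho)=m_\psi^2\rho+\frac{|m_0|^2}{16v^2}\rho^2,\qquad \frac{\langle\rho\rangle}{v^2}=\frac{32g_{\rm hid}^4}{(16\pi^2)^2}. \tag{31}$$

Here $g_{\rm hid}$ is evaluated at the scale of the expectation value. The ratio is about $10^{-3}$, which justifies the expansion in (30).

At this minimum $V'$ acquires the component $D'=-\langle\rho\rangle|m_0|^2/8sv^2$ and acts as the background of Section 2. Thus

$$k's=-m_\psi^2,\qquad\text{that is,}\qquad \sigma=4g_{\rm hid}^4 . \tag{32}$$

The sign is automatically the required one, and the size is that of the AM masses, independently of $v$ and of the $U_1'$ gauge coupling. The first model of Table 2 is viable for $0.82<g_{\rm hid}<1.03$.

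The heavy masses deviate from proportionality to $\varphi$ only through $V'$. Their threshold corrections are therefore smaller than (32) by a loop factor. The new quartic interaction introduces no instability, since

$$\frac{|m_0|^2}{16s^2v^2}J^2=k'J+\frac{|m_0|^2}{16s^2v^2}\left(J-\langle J\rangle\right)^2+\text{constant}. \tag{33}$$

One very weakly coupled chiral multiplet, containing a Goldstone boson, remains light.

Two of the ingredients are known. Pomarol and Rattazzi [3] showed that light singlets spoil decoupling through operators like $\Delta K$. Abe, Moroi and Yamaguchi [22] balanced a negative AM mass against a higher-dimension Kähler term to stabilise an axion multiplet. Here a single operator, with a calculable coefficient, both fixes the vacuum and gives the MSSM its $D$-term.

## 7 Mass sum rules

Because $U_1'$ is anomaly free, the charge-independent sum rules of Refs. [4,20] apply unchanged to our unified models. Since $x$ is now predicted, there is one more.

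At leading order the bino and wino masses are $|M_1|=11g_Y^2\mathcal M$ and $|M_2|=g_2^2\mathcal M$. Neglecting electroweak $D$-terms, Eqs. (19) and (24) give

$$\frac{m^2_{\tilde e_R}+\frac2{11}|M_1|^2}{m^2_{\tilde e_L}+\frac1{22}|M_1|^2+\frac32|M_2|^2}=\frac{2x}{1-x}=\frac{2(\Sigma-\Sigma_0)}{\kappa_Y-\Sigma+\Sigma_0}. \tag{34}$$

Four sparticle masses thus determine the threshold sum $\Sigma$ for a given $M_X$.

For the one-step $SO_{10}$ models covered by (27), the reference values give $x<0.32$ whatever the unified coupling. Since $a>b$, these models predict $m_{\tilde e_R}<m_{\tilde e_L}$ at leading order.

## 8 Conclusions

The running of anomaly-free FI contributions in anomaly mediation can be integrated exactly. Equation (15) replaces the numerical evolution of Ref. [7] by a closed formula, and extends it to arbitrary vector-like thresholds that preserve $U_1'$. The formula is simple because the combination (12) vanishes on the spinor of $SO_{10}$.

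Unification and RG invariance together single out $U_1^\chi$. Its $D$-term fails with an MSSM desert, and still fails when any amount of spinor matter is added. It raises both slepton masses precisely when (24) holds, which can be arranged with split vector-like matter or a left-right stage. For $SU_5\otimes U_1^\chi$, Eqs. (24) and (32) make both FI parameters calculable in four dimensions.

The exact solution does not cover the anomalous charges also studied in Ref. [7], and we have not addressed the origin of the Higgs $B$-term. For $SO_{10}$ we have specified the spectrum below $M_X$ and assumed the $D$-term, without constructing a complete Higgs sector. The cosmology of the heavy triplets and of the light multiplet of Section 6 remains to be studied.
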